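\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}

\title{Compact packings of spheres\\ beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sphere packing is compact when its contacts cut the space into simplices.
We find all the compact packings with two sizes of spheres in dimension $n\geq 4$: there is one for $n=4$, one for $n=8$, and no other.
We also show that, whatever the number of sizes, $8$ is the largest dimension which admits a compact packing by spheres of bounded radius.
\end{abstract}

\section{Introduction}

A {\em packing} is a set of spheres of $\R^n$ with disjoint interiors, considered up to similarity.
Its {\em contact graph} joins the centers of tangent spheres.
The packing is {\em compact} if this graph is the $1$-skeleton of a locally finite face-to-face tiling of $\R^n$ by simplices, which we call the {\em tiles}.\\

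The notion goes back to Fejes T\'oth \cite{FT64} in the plane.
There, compact packings with two sizes exist for $9$ ratios \cite{Ken06}, those with three sizes for $164$ pairs of ratios \cite{FHS18}, and the list is finite for each number of sizes \cite{Mes24}.
In $\R^3$, Fernique proved that the compact packings with two sizes are the close-packings of unit spheres with a sphere of size $\sqrt2-1$ in each octahedral hole \cite{Fer18}.
He then settled the case of three sizes \cite{Fer19}.\\

Much less is known in higher dimension.
Kikianty and Messerschmidt \cite{KM23} conjectured that each dimension and each number of sizes allow finitely many configurations of radii, and they proved it under a rigidity hypothesis on the neighborhoods of the spheres.
They also pointed out that equal spheres never form a compact packing for $n\geq3$, not even on the $E_8$ or Leech lattice.
Which dimensions, then, admit compact packings, and what do these look like?\\

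Two candidates come from root lattices.
Scale $D_4$ and $E_8$ so that they carry packings of unit spheres.
The Delaunay cells of $D_4$ are regular cross-polytopes, and those of $E_8$ are regular cross-polytopes and regular simplices \cite{CS99}.
The centers of the cross-polytopes are the {\em deep holes}, and each has room for a sphere of size $\sqrt2-1$.
With two sizes, nothing else happens:

\begin{theorem}\label{th:two}
For $n\geq4$, a compact packing of $\R^n$ with two sizes of spheres exists if and only if $n=4$ or $n=8$.
It is then unique: it is the $D_4$ or $E_8$ packing of unit spheres with a sphere of size $\sqrt2-1$ in each deep hole.
\end{theorem}

Together with \cite{Ken06,Fer18}, this completes the problem of two sizes in every dimension.
Above dimension $8$, adding more sizes does not help:

\begin{theorem}\label{th:nine}
For $n\geq9$, there is no compact packing of $\R^n$ whose radii are bounded from above.
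In particular, there is none with finitely many sizes.
\end{theorem}

The bound $9$ is optimal by Theorem~\ref{th:two}.
Theorem~\ref{th:nine} settles the conjecture of \cite{KM23} for $n\geq9$, where the set of configurations is empty.
We leave open whether dimensions $5$, $6$ and $7$ admit compact packings with three or more sizes, and we do not treat unbounded radii.\\

The proofs need no computer search.
Necklaces and their dihedral angles are taken from \cite{Fer18}.
The coordinates we use are classical \cite{LMW02}.
The view of the common neighbors of mutually tangent spheres as a spherical code comes from \cite{BS81,Che16}, and \cite{Che16} already uses it to limit chains of Descartes configurations.
The packing of $\R^9$ which appears in the last section is due to Maxwell \cite{Max82} (see also \cite{Bar20}).\\

Section~\ref{sec:necklaces} introduces necklaces and a local invariant called the {\em slope}.
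Sections~\ref{sec:r} and \ref{sec:inclusions} prove Theorem~\ref{th:two} for $4\leq n\leq8$; its remaining cases follow from Theorem~\ref{th:nine}.
In Section~\ref{sec:clusters} we replace the tiling by a more economical {\em cycle}.
We list the necklaces of this cycle in Section~\ref{sec:cycle}, which proves Theorem~\ref{th:nine} for $n\geq10$.
Section~\ref{sec:nine} deals with the borderline case $n=9$.

\section{Necklaces and slopes}
\label{sec:necklaces}

Let $n\geq4$.
We identify the sphere of center $x$ and radius $r$ with the vector $\frac1r(1,|x|^2-r^2,x)$ of $\R^{n+2}$, endowed with the form of signature $(n+1,1)$ for which
$$
\ip{v}{v'}=\frac{r^2+r'^2-|x-x'|^2}{2rr'}.
$$
Spheres are unit vectors.
Two spheres of a packing satisfy $\ip{v}{v'}\leq-1$, with equality when they are tangent.
The {\em curvature} $1/r$ is a linear form $k(v)=\ip{v}{\kappa}$, with $\ip{\kappa}{\kappa}=0$.
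The unit vectors with $k\leq0$ stand for half-spaces and exteriors of spheres.

A set of $n-1$, $n$, $n+1$ or $n+2$ mutually tangent spheres of the packing is respectively called a {\em ridge}, a {\em facet}, a {\em simplex} or a {\em cluster}.
A simplex need not be a tile.
We write $F+v$ and $F-v$ for adding and removing a sphere.
The tiles which contain a ridge $R$ are $R+b_1+b_2,\ldots,R+b_m+b_1$, for a cyclic sequence of {\em beads} $b_1,\ldots,b_m$ called the {\em necklace} of $R$.\\

{\bf Spherical codes}.
Let $G$ be a set of $m\geq3$ mutually tangent spheres and $g=\frac1{m-2}\sum_{v\in G}v$.
The space $G^\perp$ is Euclidean, of dimension $n+2-m$.
A sphere tangent to all of $G$ has the form $g+u\sqrt{(2m-2)/(m-2)}$, where $u$ is a unit vector of $G^\perp$.
Two such spheres of the packing satisfy $u\cdot u'\leq\frac1{m-1}$, with equality when they are tangent.
Thus a simplex lies in at most two clusters.
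The spheres tangent to a ridge are points of $S^2$ at distance at least $\theta$ from each other, and those tangent to a facet are points of a circle at distance at least $\tau$, where
$$
\cos\theta=c:=\frac1{n-2},\qquad \cos\tau=\frac1{n-1}.
$$
A necklace is a closed polygon of $S^2$ with sides of length $\theta$.
The circle of the facet $R+b$ is the circle of directions at the point $b$.\\

{\bf Slopes}.
Let $\sigma=\{v_0,\ldots,v_n\}$ be a simplex and $g=\frac1{n-1}\sum v_i$.
A {\em side} of $\sigma$ is one of the two vectors $s\in\sigma^\perp$ with $\ip ss=\frac2{n-1}$.
A sphere $w\neq v_i$ tangent to the facet $\sigma-v_i$ can be written
$$
w=v_i+\frac{2(n-1)}{n-2+\eta^2}\,(\eta s+g-v_i).
$$
We call $\eta$ the {\em slope} of $w$ across this facet; changing the side changes its sign.
One has $\eta\sqrt c=\cot\frac\psi2$, where $\psi$ is the angle from $v_i$ to $w$ on the circle of the facet, starting towards $s$.
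On $S^2$, the sides of $R+b+b'$ are the two sides of the edge $bb'$.
Choosing always the left side along a necklace gives each bead a slope, $\psi$ being the angle of the polygon at this bead.

If $w'$ has slope $\eta'$ across another facet of $\sigma$, a direct computation gives
\begin{equation}\label{eq:products}
\ip{w}{v_i}=1-\frac{4(n-1)}{n-2+\eta^2},\qquad
\ip{w}{w'}=-1-\frac{8(n-1)(1-\eta\eta')}{(n-2+\eta^2)(n-2+\eta'^2)}.
\end{equation}
For spheres of the packing we thus have $|\eta|\leq\sqrt n$, with equality when $\sigma+w$ is a cluster.
If $w=w'$, then $\eta=\eta'=\pm\sqrt n$.
Otherwise,
\begin{equation}\label{eq:rule}
\eta\eta'\leq1,\quad\text{with equality if and only if $w$ and $w'$ are tangent.}
\end{equation}

{\bf Cross-polytopes}.
Let $z=g+s$ and $f_i=v_i-z$.
These vectors are orthogonal, with $\ip zz=-1$ and $\ip{f_i}{f_i}=2$.
Slope $1$ across $\sigma-v_i$ corresponds to $w=z-f_i$.
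We call the set $O$ of the $2n+2$ unit vectors $z\pm f_i$ the {\em cross-polytope} on the side $s$ of $\sigma$.
Its vertices need not all belong to the packing.
A {\em face} of $O$ is obtained by choosing one vertex in each pair, and $O$ is the cross-polytope on one side of each of its faces.
Since $\ip\kappa\kappa=0$,
\begin{equation}\label{eq:null}
2k(z)^2=\sum_i k(f_i)^2.
\end{equation}

\section{Possible values of $r$}
\label{sec:r}

Let $4\leq n\leq 8$, and consider a compact packing by {\em large} and {\em small} spheres with ratio $r<1$.
Necklaces are coded by words over $\{1,r\}$.
Scale the packing so that the curvatures are $t$ and $t+1$, and set
$$
x=2t^2=\frac{2r^2}{(1-r)^2},\qquad y=2(t+1)^2=\frac{2}{(1-r)^2}.
$$
The {\em level} of a set of spheres is its number of small spheres.
For $a$ small and $b$ large mutually tangent spheres, let
$$
\Delta(a,b)=\Big(\sum k\Big)^2-(a+b-2)\sum k^2=bx+ay-ab.
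$$
This is $2(a+b-2)$ times the squared norm of the projection of $\kappa$ on their orthogonal complement.
It is positive for tiles, their facets and their ridges, and it vanishes for clusters.

Let $R$ be a ridge with $a$ small and $b$ large spheres, and total curvature $K$.
Put the north pole of $S^2$ in the direction of the projection of $\kappa$.
The hyperplane through the centers of $R+w$ is the vector orthogonal to $R$, $w$ and $\kappa$, so dihedral angles along $R$ are differences of longitudes.
A bead of curvature $k$ lies at height $((n-3)k-K)/\sqrt{(n-2)\Delta(a,b)}$.
By the spherical law of cosines, the dihedral angles $\alpha$, $\beta$, $\gamma$ between consecutive beads $11$, $1r$, $rr$ satisfy
\begin{equation}\label{eq:dihedral}
\cos\alpha=\frac{x-a}{\Delta(a,b+1)},\quad
\cos\beta=\sqrt{\frac{xy}{\Delta(a,b+1)\Delta(a+1,b)}},\quad
\cos\gamma=\frac{y-b}{\Delta(a+1,b)}.
\end{equation}
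The angles of a necklace add up to $2\pi$.
Beads of equal size lie on the same parallel, so the longitudes of any two large beads differ by at least $\alpha$, and those of any two small beads by at least $\gamma$.
The angle $\beta$ is acute.
If $\alpha$ is acute, then $1/\cos\alpha=b+1+ay/(x-a)\geq n$, so that $\alpha>75.5^\circ$ in all cases.

Let $p$ be the maximal level of a tile.
The dihedral angle $\arccos\frac1n$ of a regular simplex does not divide $2\pi$, hence $p\geq1$.
We distinguish three cases.\\

{\bf First case: $p\leq n-1$}.
Here we allow any face-to-face tiling by simplices of the packing, even one which omits some spheres or contacts.
Necklaces of level $p$ have only large beads, so at this level $\alpha$ is $\frac\pi2$ or $\frac{2\pi}3$.

Assume that $\alpha=\frac\pi2$, that is, $x=p$.
At level $p-1$, \eqref{eq:dihedral} becomes
$$
\cos\alpha=\cos^2\beta=\frac1M,\qquad M=(p-1)y+n+1-p.
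$$
We have $M=n$ if $p=1$, and $M\geq10$ if $p\geq2$, because then $y\geq8$.
Some necklace of level $p-1$ has $j\geq1$ small beads, and no two of them are consecutive.
Hence $i\alpha+2j\beta=2\pi$ for some $i\geq0$.
The angles increase with $M$ and $\frac\pi3\leq\beta<\alpha<\frac\pi2$, so $i+2j\geq5$.
\begin{itemize}
\item If $i+2j\geq6$, then $M=4$ and $(i,j)=(0,3)$.
\item If $(i,j)=(1,2)$, then $M=8$, the value for which $\alpha+4\beta=2\pi$.
\item If $(i,j)=(3,1)$, the sum is below $347^\circ$ for $M=4$ and above $362^\circ$ for $M\geq5$.
\end{itemize}
Thus $p=x=1$, which means $r=\sqrt2-1$, and $n$ is $4$ or $8$.

Assume now that $\alpha=\frac{2\pi}3$.
Let $P$ be the set of small spheres of a tile of level $p$.
The necklaces of the ridges which contain $P$ have three beads, so the neighbors of this tile across its facets containing $P$ all have the same new sphere.
We get a cluster $P\cup Q$, where $Q$ consists of large spheres, and the tiles which contain $P$ are the $(P\cup Q)-v$ for $v\in Q$.
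The centers of $P$ and of $Q$ form regular simplices with the same centroid, in orthogonal subspaces of complementary dimensions.
Their convex hull can therefore be retiled by the $(P\cup Q)-v$ for $v\in P$, without changing its boundary.
Doing so for every $P$ lowers $p$ by one.
We repeat this until $\alpha=\frac\pi2$, where $p=x=1$ by the above.
The last retiling used a cluster of level $2$, so $0=\Delta(2,n)=2y-n$.
This is absurd, because $y=3+2\sqrt2$.\\

Before the other two cases, we show that {\em a necklace of level $n-1$ or $n-2$ with beads of both sizes is $111r$ or $11rr$}.
At level $n-1$ we have $\cos\gamma=\frac1n$ and, since $y-1>x$,
$$
\frac1{\cos^2\beta}=n\,\frac{x+(n-1)(y-1)}{x}>16.
$$
At level $n-2$ we have $1/\cos\gamma=n-1+x/(y-1)>3$ and
$$
\frac1{\cos^2\beta}\geq\frac{\Delta(2,2)\Delta(3,1)}{xy}=\frac6r+12-2r>16.
$$
At both levels, $\beta$ and $\gamma$ are acute, $\beta>75.5^\circ$ and $\gamma>70.5^\circ$.
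The necklace uses $\beta$ at least twice.
With three beads its angles add up to less than $2\pi$, and with five or more they add up to more.
It thus has four beads and uses $\alpha$, as claimed.\\

{\bf Second case: $p=n$}.
Take a tile $\{v_0,\ldots,v_n\}$ of level $n$, and let $w_i$ be the new sphere of the neighbor opposite to $v_i$.
Its necklaces of level $n-1$ are $111r$, so every $w_i$ is large.
Its necklaces of level $n-2$ are then $11rr$.
By \eqref{eq:rule}, the slopes satisfy $\eta_i\eta_j=1$ for all $i\neq j$, so they all equal $1$ for a suitable side.
Hence $k(v_i)+k(w_i)=2k(z)$ does not depend on $i$.
But this sum is $2t+1$ when $v_i$ is small and $2t$ when it is large, a contradiction.\\

{\bf Third case: $p=n+1$}.
Take a tile of level $n+1$.
Its necklaces cannot have only small beads, so they are all $11rr$.
As above, its spheres and the new spheres of its neighbors form a cross-polytope $O$, in which each small sphere is opposite to a large one.
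By \eqref{eq:null}, $(2t+1)^2=\frac{n+1}2$.
Set $a_0=\frac12(n+1-\sqrt{2n+2})$ and, for a ridge of level $a$, set $e=a+1-a_0$.
One finds
$$
\Delta(a,n+1-a)=(a-a_0)^2,\quad \Delta(a,n-1-a)=D:=e^2+\tfrac{n-3}2,\quad xy=\tfrac{(n-1)^2}{16},
$$
and \eqref{eq:dihedral} becomes
$$
\cot\frac\alpha2=\frac{|e-1|}{\sqrt D},\qquad
\cot\frac\gamma2=\frac{|e+1|}{\sqrt D},\qquad
2\beta=\begin{cases}2\pi-\alpha-\gamma&\text{if }e\geq1,\\ \alpha-\gamma&\text{if }0\leq e\leq1.\end{cases}
$$
There is no cluster.
Indeed, with $E=a-\frac{n+2}2$, the equation $\Delta(a,n+2-a)=0$ reads $E^2+E\sqrt{2n+2}+\frac{n+2}4=0$, which has no rational root for $4\leq n\leq8$.

We claim that {\em every face of $O$ of level $a>a_0$ is a tile}.
This holds for $a\geq n$, and we argue by descending induction.
Remove two large spheres from a face of level $a$.
By induction, the necklace of the resulting ridge joins these two spheres by a factor $1rr1$, of angle $2\beta+\gamma=2\pi-\alpha$.
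The remaining arc has angle $\alpha<\pi$, so it contains no large bead.
If it contains $h\geq1$ small beads, then $2\beta+(h-1)\gamma=\alpha$, that is, $(h-2)\gamma=2\alpha-2\pi<0$.
So $h=1$, and this bead forms a cluster with our face.
Thus the arc is empty, and the face is a tile.

For $n=7$ we have $a_0=2$, so there is a tile of level $3$.
Its ridges of level $1$ have $e=0$ and $\beta=0$, hence only small beads.
This is impossible, because $\gamma\simeq109.47^\circ$.

For $n\neq7$, take a ridge of $O$ of level $a=\lfloor a_0\rfloor$.
Its necklace contains $1rr1$, and $0<e<1$.
If it has $u$ large beads, then $2\leq u\leq2\pi/\alpha$.
Since $2\beta=\alpha-\gamma$, the number $(2\pi-u\alpha)/\gamma$ is an integer.
Tab.~\ref{tab:angles} leaves only $n=4$ and $u=3$.
In this case $2\beta<\gamma$, so no large bead lies between two small ones.
The three large beads are therefore consecutive, and the necklace is $111rr$.
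Its angles add up to $3\alpha\neq2\pi$.
The third case is thus impossible.

\begin{table}[hbtp]
\centering
\begin{tabular}{cccccc}
$n$ & $a$ & $\alpha$ & $\gamma$ & $u$ & $(2\pi-u\alpha)/\gamma$\\
\hline
$4$ & $0$ & $75.52^\circ$ & $66.72^\circ$ & $2,\ 3,\ 4$ & $3.13,\ 2.00,\ 0.87$\\
$5$ & $1$ & $155.60^\circ$ & $71.17^\circ$ & $2$ & $0.69$\\
$6$ & $1$ & $127.64^\circ$ & $86.06^\circ$ & $2$ & $1.22$\\
$8$ & $2$ & $154.87^\circ$ & $92.67^\circ$ & $2$ & $0.54$
\end{tabular}
\caption{Rounded values at level $a=\lfloor a_0\rfloor$ in the third case.}
\label{tab:angles}
\end{table}

\section{The two inclusions}
\label{sec:inclusions}

We are left with $n\in\{4,8\}$, $r=\sqrt2-1$ and $p=1$.
We go back to radii $1$ and $r$.\\

{\bf Existence}.
A cross-polytope of edge $2$ has circumradius $\sqrt2$ and inradius $\sqrt{2/n}>r$.
A sphere of size $r$ in a deep hole of $D_4$ or $E_8$ thus lies inside its Delaunay cell and touches the $2n$ unit spheres at the vertices.
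It meets no other sphere, because the other lattice points are at distance greater than $\sqrt2$.
The contacts between unit spheres are the Delaunay edges.
Cutting each cross-polytope into $2^n$ simplices from its center shows that the packing is compact.\\

{\bf Uniqueness}.
In a tile of level $1$, the edges at the small sphere are orthogonal and of length $\sqrt2$.
The tiles around a small sphere therefore form a regular cross-polytope of edge $2$.
The other tiles are regular simplices.
We get a face-to-face tiling by regular polytopes, whose vertices are the centers of the large spheres.
Every necklace of level $0$ has a small bead.
By the first case of Section~\ref{sec:r}, each face of codimension $2$ lies in three cross-polytopes if $n=4$, and in two cross-polytopes and one simplex if $n=8$.

For $n=4$ there is no simplex, and one polytope determines the tiling.
For $n=8$, the neighbors of a simplex are cross-polytopes, and the neighbors of a cross-polytope across two adjacent facets are of different kinds.
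A polytope and one of its neighbors thus determine all its neighbors, so one simplex determines the tiling.
In both dimensions there is at most one compact packing.
This proves Theorem~\ref{th:two} for $4\leq n\leq8$.

\section{Cycles and clusters}
\label{sec:clusters}

From now on $n\geq9$, and we assume that a compact packing with bounded radii exists.
We identify a simplex with the convex hull of its centers, which may be flat.
Simplices have bounded diameter, and a bounded region meets finitely many of them.

Sets of simplices are added modulo $2$.
A {\em cycle} is a set of simplices which contains each facet an even number of times.
The parity of the number of its simplices which cover a generic point does not depend on this point.
We call it the {\em degree}; it is the class of the cycle in the locally finite homology of $\R^n$.
Finite cycles have degree $0$, whereas the tiles form a cycle of degree $1$.

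Let $\omega$ be the angle which corresponds to slope $1$, so that $\cos\omega=-\frac{n-3}{n-1}$.
We shall use three facts.
\begin{itemize}
\item At most four spheres are tangent to a facet, because $72^\circ<\tau<90^\circ$.
\item At most six spheres are tangent to a ridge.
Indeed $\theta>81^\circ$, and among seven points of $S^2$ two are at distance less than $78^\circ$ \cite{SW51}.
\item $\tau+2\omega\geq2\pi$, with equality only for $n=9$.
Indeed, the inequality $\cos(2\pi-2\omega)\geq\cos\tau$ amounts to $(n-2)(n-9)\geq0$.
\end{itemize}
For $n=9$, let $i,j,l\in S^2$ be at mutual distance $\theta$, and let $\bar\imath,\bar\jmath,\bar l$ be their mirror images in the parallel plane through the origin.
These six points form a {\em prism} with nine edges of length $\theta$.
Its triangles have angles $\tau\simeq82.8^\circ$, and its squares have angles $\omega\simeq138.6^\circ$.\\

{\bf Step 1}.
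{\em There is a cycle $Z$ of degree $1$ such that each cluster $C$ has $m(C)\leq\frac{n+2}2$ simplices in $Z$.}

The $n+2$ simplices of a cluster form a finite cycle, and adding it preserves the degree.
Number the clusters.
Add some of the first $N$ to the cycle of tiles, so as to minimize the number of simplices lying in these $N$ clusters.
The bound then holds for each of them.
A diagonal argument gives $Z$, which we now fix.\\

Let $C$ be a cluster with $m(C)\geq2$.
Set $I=\{i\in C: C-i\in Z\}$ and $J=C\setminus I$.
The {\em outer} side of $C-i$ is the one for which $i$ has slope $-\sqrt n$.
For $i\in I$ and $j\in J$, since $Z$ is a cycle, we can choose a sphere $w_{ij}\notin C$ with $C-i-j+w_{ij}\in Z$.
On the circle of $C-i-j$, it splits the long arc between $i$ and $j$, of length $2\pi-\tau\leq2\omega$.
There are thus two possibilities.
Either $w_{ij}$ has slope greater than $1$ for the outer side of $C-i$ or of $C-j$, or $n=9$ and $w_{ij}$ makes the angle $\omega$ with both $i$ and $j$.
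In the latter case we call $\{i,j\}$ a {\em tie} and say that $C$ is {\em tied}.\\

{\bf Step 2}.
{\em If $C$ is tied, then any sphere $w'\notin C$ tangent to a facet $C-i-l$ makes the angle $\omega$ with both $i$ and $l$.}

Assume first that $\{i,j\}$ is a tie for some $j\neq l$ (whether $i\in I$ or $i\in J$ plays no role).
We work on the sphere $S^2$ of the ridge $R=C-i-j-l$.
The sphere $w$ of the tie is the point $\bar l$, and we want to show that $w'=\bar\jmath$.
Let $y\neq l$ be the other point at distance $\theta$ from $i$ and $j$.

For the outer side of $C-i$, the slope of $w$ is $1$, so the slope of $w'$ is at most $1$ by \eqref{eq:rule}.
Hence $w'$ lies on the circle of radius $\theta$ around $j$, on the short arc from $\bar\jmath$ to $y$.
Since $R+l+w\in Z$, some sphere $w''\neq l$ is tangent to $R+w$.
For the simplex $R+l+w$, the spheres $i$ and $j$ have slopes $1$ and $-1$ in some order, so $w''$ has slope in $[-1,1]$.
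Hence $w''$ lies on the circle of radius $\theta$ around $w$, on the short arc from $\bar\imath$ to $\bar\jmath$.

If $q$ lies on the short arc from $a$ to $b$ of the circle of radius $\theta$ around $v$, then $q-cv=\lambda(a-cv)+\mu(b-cv)$ with $\lambda,\mu\geq0$ and $\lambda+\mu\geq1$.
For every $o\in S^2$ this gives
$$
o\cdot q-c\;\geq\;\lambda(o\cdot a-c)+\mu(o\cdot b-c).
$$
As $\omega-\tau<\tau$, we have $y\cdot\bar\imath=y\cdot\bar\jmath>c$.
The inequality on the arc of $w''$ thus yields $y\cdot w''>c$ and $\bar\jmath\cdot w''\geq c$.
If $w'\neq\bar\jmath$, the inequality on the arc of $w'$ then yields $w'\cdot w''>c$, so that $w'=w''$.
But then $w'$ is tangent to $w$, it has slope $1$, and $w'=\bar\jmath$ after all.

It follows that all the pairs in $I\times J$ are ties.
Since $I$ and $J$ both have at least two elements, the initial assumption holds for all $i$ and $l$.\\

Call two clusters {\em adjacent} if they share a simplex.
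By Step~2, a tied cluster has no adjacent cluster, and at most three spheres are tangent to any of its facets.\\

{\bf Step 3}.
{\em Every cluster with $m(C)\geq2$ is tied.}

On the clusters which are not tied, let $f(C)=\max(m(C)-1,0)$.
Assume that $f=f(C)\geq1$.
Charge each pair $(i,j)\in I\times J$ to one of the simplices $C-i$, $C-j$ for which $w_{ij}$ has outer slope greater than $1$.
If several pairs are charged to the same simplex, then by \eqref{eq:rule} they have the same sphere $w_{ij}$.
This sphere completes the simplex into an adjacent cluster $C'$, and each of these pairs gives a different simplex of $Z$ in $C'$.
So this simplex receives at most $1+f(C')$ pairs.
Summing over the clusters $C'$ adjacent to $C$, and using $1\leq f\leq\frac n2$, we get
$$
\sum_{C'}f(C')\;\geq\;(f+1)(n+1-f)-(n+2)\;=\;f(n-f)-1\;\geq\;\Big(\frac n2-1\Big)f(C).
$$
The inequality between the two extreme terms also holds when $f(C)=0$.

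We claim that at most $n+2$ walks $C,C',C''$ of adjacent clusters start from $C$.
Write $C_i=C-i+i^*$ for the cluster adjacent along $C-i$, if any.
Give the label $i$ to the walk $C,C_i,C$, and the label $j\in C$ to a walk $C,C_i,C_i-j+j'$.
Suppose that two walks have the label $j$.
\begin{itemize}
\item If they go through $C_j$ and $C_i$, then $j^*,i,j,i^*,j'$ follow each other at distance $\tau$ on the circle of $C-i-j$.
These are five distinct spheres, which is impossible.
\item If they go through $C_i$ and $C_l$, with $i,l\neq j$ and last spheres $j'$ and $j''$, consider the ridge $C-i-j-l$.
Around $l$, the points $i,j,i^*,j'$ follow each other at angle $\tau$, so $i^*$ and $j'$ are not tangent to $i$.
Around $i$ we likewise find $l,j,l^*,j''$.
Hence $i,j,l,i^*,j',l^*,j''$ are seven distinct spheres tangent to this ridge, which is impossible.
\end{itemize}
This proves the claim.
Applying the displayed inequality twice gives $(\frac n2-1)^2\max f\leq(n+2)\max f$.
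For $n\geq9$ this forces $f=0$.

\section{Necklaces of the cycle}
\label{sec:cycle}

{\bf Step 4}.
{\em No facet lies in more than two simplices of $Z$.}

Otherwise some facet $R+v$ lies in four simplices $R+v+w_h$ of $Z$.
No two of the $w_h$ are tangent, since they would form with $R+v$ a tied cluster.
Each facet $R+w_h$ lies in a second simplex of $Z$, whose last sphere can only be the sixth sphere tangent to $R$.
Two different circles of radius $\theta$ on $S^2$ then have four common points, which is absurd.\\

Each simplex of $Z$ thus has one neighbor in $Z$ across each facet, hence $n+1$ slopes.
The simplices of $Z$ around a ridge form cyclic sequences.
From now on, these are what we call necklaces.
They have at most six beads.
A necklace is {\em tied} if one of its beads has slope $\pm\sqrt n$, that is, if two beads separated by one bead are tangent.\\

{\bf Step 5}.
{\em Tied necklaces exist only for $n=9$, and their slopes are}
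\begin{equation}\label{eq:list}
\pm(3,3,3),\qquad\pm(3,-1,1,1,-1),\qquad\pm(3,-1,-1,3,-1,-1).
\end{equation}

Let $i,j,l$ be consecutive beads around $R$, with $i$ tangent to $l$.
The cluster $R+i+j+l$ is tied by Step~3.
If the necklace is not this triangle, then it goes on with $\bar\imath$ and $\bar l$ by Step~2.
Either it closes along the edge $\bar\imath\bar l$, or its sixth bead is tangent to $\bar\imath$ and $\bar l$.
That bead is $\bar\jmath$, because the other candidate overlaps $i$.
The slopes can be read on the prism.\\

{\bf Step 6}.
{\em A necklace with five or six beads which is not tied has two consecutive beads whose slopes have absolute value greater than $1$.}

Suppose not.
Let $b_1,b_2,\ldots$ be the beads and $\eta_1,\eta_2,\ldots$ their slopes.

With five beads, we may assume that $|\eta_1|,|\eta_3|,|\eta_4|\leq1$.
The first formula of \eqref{eq:products} gives $\ip{b_2}{b_5}\leq-3$.
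With $q=|\eta_3\eta_4|\leq1$, the second one gives
$$
\ip{b_2}{b_5}\geq-1-\frac{8(n-1)(1+q)}{(n-2+q)^2}\geq-1-\frac{16}{n-1}\geq-3.
$$
Equality holds throughout, so $n=9$ and $\eta_3=-\eta_4=\pm1$.
The path $b_2b_3b_4b_5$ is then a path $i\,j\,\bar\jmath\,\bar l$ of a prism.
The bead $b_1$ is $l$ or $\bar\imath$, so the necklace is tied.

With six beads, we may assume that $|\eta_h|\leq1$ either for $h=1,3,5$ or for $h=1,2,4,5$.
On $S^2$, the condition $|\eta_h|\leq1$ means $b_{h-1}\cdot b_{h+1}\leq2c-1$.
In the first situation, $b_2,b_4,b_6$ would have pairwise products less than $-\frac12$, which is impossible.

In the second situation, consider the path $b_6b_1b_2b_3$.
We move a frame along it using quaternions.
Advancing by $\theta$ is $T=e^{\mathbf i\theta/2}$, and turning at $b_h$ is, up to a positive factor, $1+\chi_h\mathbf k$, where $\chi_h=\eta_h\sqrt c$.
One computes
\begin{align*}
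T(1+\chi_1\mathbf k)T(1+\chi_2\mathbf k)T
={}&\cos\tfrac\theta2\,\big[(2c-1-\chi_1\chi_2)+(\chi_1+\chi_2)\mathbf k\big]\\
&+\sin\tfrac\theta2\,\big[(1+2c-\chi_1\chi_2)\mathbf i+(\chi_1-\chi_2)\mathbf j\big].
\end{align*}
Up to a negative factor, this is $e^{\mathbf k\varphi/2}e^{-\mathbf iL/2}e^{\mathbf k\varphi'/2}$, where $0<L<\pi$ and
$$
\frac{\varphi+\varphi'}2=-\arctan\frac{\chi_1+\chi_2}{1-2c+\chi_1\chi_2},\qquad
\frac{\varphi-\varphi'}2=\arctan\frac{\chi_1-\chi_2}{1+2c-\chi_1\chi_2}.
$$
So the same motion is obtained by turning by $\varphi$, going backwards along the diagonal $b_6b_3$, and turning by $\varphi'$.
In other words, the edges $b_6b_1$ and $b_3b_2$ make the angles $|\varphi|$ and $|\varphi'|$ with the extensions of this diagonal beyond $b_6$ and $b_3$.
For $|\chi_1|,|\chi_2|\leq\sqrt c$, both fractions have absolute value at most $2\sqrt c/(1-c)=\tan(\pi-\omega)$; it suffices to check this at the four corners.
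Hence $|\varphi|+|\varphi'|\leq2(\pi-\omega)\leq\tau$.
The same holds for the path $b_6b_5b_4b_3$.
The angles $b_1b_6b_5$ and $b_2b_3b_4$ thus add up to at most $2\tau$.
Each is at least $\tau$, so both equal $\tau$, and the necklace is tied.\\

{\bf Step 7}.
{\em Every necklace with five or six beads is tied.}

Call a simplex of $Z$ {\em twisted} if two of its slopes have absolute value in $(1,\sqrt n)$.
By \eqref{eq:rule}, these two slopes have opposite signs and the $n-1$ others lie in $(-1,1)$.
The two facets in question meet in the {\em special} ridge of the simplex.
Fix a sphere $v$, and let $B$ be the finite set of twisted simplices whose special ridge contains $v$.

A simplex of $B$ has $n-2$ facets which contain $v$ and have slope in $(-1,1)$.
Any two of them determine a necklace through this simplex.
This necklace is not tied by \eqref{eq:list}, and it does not have four beads by \eqref{eq:rule}.
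By Step~6, it goes through a twisted simplex whose special ridge is the ridge of the necklace.
That simplex belongs to $B$, and it determines the necklace.
Since a necklace goes through at most six simplices, we get
$$
\binom{n-2}2|B|\leq6|B|.
$$
So $B$ is empty for every $v$, and there is no twisted simplex.
Step~6 now gives the claim.\\

Every necklace is thus tied or has four beads.
Consider a simplex of $Z$ which lies in no tied cluster.
It has no slope $\pm\sqrt n$, so \eqref{eq:rule} and \eqref{eq:list} give $|\eta_i\eta_j|=1$ for all $i\neq j$.
{\em All its slopes are therefore $\pm1$.}

For $n\geq10$ nothing is tied, so $\eta_i\eta_j=1$ for all $i\neq j$.
Every simplex of $Z$ then has all its slopes equal to $1$ for a suitable side.
Its neighbors are faces of the cross-polytope on this side, and so are theirs, and so on.
Hence $Z$ is a disjoint union of finite cycles, each made of all the faces of a cross-polytope.
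It has degree $0$.
This contradiction proves Theorem~\ref{th:nine} for $n\geq10$.

\section{Dimension nine}
\label{sec:nine}

Let $n=9$.
The simplices of $Z$ are of three types:
\begin{enumerate}
\item[(a)] those of a tied cluster, whose outer slopes take exactly the values $1$ and $-3$;
\item[(b)] those whose slopes take exactly the values $1$ and $-1$;
\item[(c)] those whose slopes all equal $1$ for a suitable side.
\end{enumerate}
We shall cut $Z$ into cycles, each contained in a copy of Maxwell's packing, and show that such cycles have degree $0$.\\

{\bf Marked cross-polytopes}.
The faces of a cross-polytope $O$ fall into two classes, two faces with a common facet being in different classes.
We {\em mark} $O$ by calling one class {\em even} and the other {\em odd}.
Name the vertices so that $\{z+f_1,\ldots,z+f_{10}\}$ is even, and set
$$
\rho_i=f_i-f_{i+1}\quad(i\leq9),\qquad\rho_{10}=f_9+f_{10},\qquad\rho_{11}=-z-\tfrac12\sum f_i.
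$$
The Gram matrix of these vectors is twice the Cartan matrix of $E_{11}$.
Let $W$ be the group generated by the reflections in them.
The first ten generate the symmetries of $O$ which preserve the marking.
The vector $\rho_{11}$ is orthogonal to the chosen even face.
So $W$ depends only on the marked cross-polytope.
Call its images under $W$ {\em equivalent} to it.
They all have the same group, so this is an equivalence relation.
We need two instances.
\begin{enumerate}
\item[(i)] {\em The cross-polytopes on the two sides of a simplex, marked so that it is even, are equivalent.}
The reflection in $\rho_{11}$ exchanges them.
\item[(ii)] {\em The cross-polytopes on the outer sides of the simplices of a cluster $C$, marked so that these simplices are odd, are equivalent.}
Write $C-i=\{z+f_1,\ldots,z+f_9,j\}$ with $j=z-f_{10}$.
The reflection in $\rho_{11}$ fixes the first nine spheres and maps $j$ to $j-\rho_{11}$.
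This vector is tangent to all of $C-i$, so it is $g\pm3s$, where $z=g+s$.
Its product with $z$ is $-2$, so it is $g-3s=i$.
The reflection thus exchanges $i$ and $j$.
\end{enumerate}

{\bf Step 8}.
{\em Some cycle of degree $1$ consists of faces of mutually equivalent marked cross-polytopes.}

For a cross-polytope $O$, let $Z_O$ be the set of faces of $O$ which belong to $Z$ and have at least one slope $1$ for the side of $O$.
A simplex of type (b) lies in two such sets, and a simplex of type (a) or (c) in one.
The boundary of $Z_O$ consists of the facets of its simplices across which the slope is $-3$ or $-1$.
We call them {\em exits}.
An exit of slope $-3$ marks $O$ by declaring its simplex odd, and an exit of slope $-1$ by declaring its simplex even.

The exits which contain a given ridge of $O$ come in pairs: they are the two ends of a run of simplices of $Z_O$ along a necklace.
These two exits give the same marking.
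This is clear if the run has a single simplex.
Otherwise the necklace is tied, and by \eqref{eq:list} the slopes along the run are, up to reversal,
$$
(-3,1,-1),\qquad(-1,1,1,-1)\qquad\text{or}\qquad(-3,1,1,-3).
$$
The two end simplices are in different classes in the first case and in the same class in the other two, as required.
The exits which give a marking $\mu$ thus form a cycle of dimension $8$.

The vertices of $O$ which belong to the packing span a subcomplex of $O$ which is either a $9$-sphere or a cone.
Its homology vanishes in dimension $8$.
Hence the exits which give $\mu$ are the boundary of a set $Z_{O,\mu}$ of simplices of the packing which are faces of $O$.
For the other marking $\mu'$ we take $Z_{O,\mu'}=Z_O+Z_{O,\mu}$.
Both sets are taken empty if $Z_O$ is.

For an equivalence class $\mathcal E$, let $Z_{\mathcal E}$ be the sum of the $Z_{O,\mu}$ for $(O,\mu)\in\mathcal E$, and of the simplices of type (b) which are even faces of a member of $\mathcal E$.
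By (i), each simplex of type (b) is added in this way for exactly one class, so the $Z_{\mathcal E}$ add up to $Z$.
Each $Z_{\mathcal E}$ is a cycle.
Indeed, an exit of slope $-3$ is shared by two simplices of a tied cluster, and its two occurrences cancel by (ii).
Each facet of a simplex of type (b) is an exit for exactly one of its two cross-polytopes, so the exits of slope $-1$ cancel with the boundaries of these simplices.
Since a simplex is a face of only two cross-polytopes, all these sums are locally finite.
One of the $Z_{\mathcal E}$ therefore has degree $1$.\\

Fix this class $\mathcal E$, and let $\Lambda$ be the set of the vertices of its members.
It is the orbit of $v=z+f_1$ under $W$.\\

{\bf Step 9}.
{\em The curvatures in $\Lambda$ are bounded from below by some $\varepsilon>0$.}

We first recall why $\Lambda$ is a packing \cite{Max82}.
We have $\ip v{\rho_1}=2$ and $\ip v{\rho_i}=0$ for $i>1$.
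Apply to $v$ the letters of a reduced word of $W$, one after the other.
Each reflection subtracts a nonnegative integer multiple of its root, because $\ell(s_iw)>\ell(w)$ implies that $w^{-1}\rho_i$ is a positive root \cite[Section~5.4]{Hum90}.
The first one which moves $v$ subtracts $\rho_1$.
So $\ip v{v'}\leq-1$ for every $v'\neq v$ in $\Lambda$.
By transitivity, the same holds for any two distinct elements of $\Lambda$.

The simplices of $Z_{\mathcal E}$ have bounded diameter and cover almost every point.
For some $\varepsilon>0$, every open ball of radius $1/\varepsilon$ thus contains a sphere of $\Lambda$.
An element of $\Lambda$ of curvature less than $\varepsilon$ would be a ball, a half-space or an exterior containing such a sphere.
Their product would be greater than $1$, which is impossible.\\

{\bf Step 10}.
{\em If a member of $\mathcal E$ has center $z$, then another one has a center $z'$ with $k(z')\leq k(z)-\varepsilon/12$.}

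Let $k=k(z)$, and let $a_1\geq\dots\geq a_{10}$ be the numbers $|k(f_i)|$.
The vertices have curvatures $k\pm a_i$, so $k-a_1\geq\varepsilon$.
By \eqref{eq:null}, $\sum a_i^2=2k^2$, whence $a_1\geq k/3$ and $a_i\leq2k/3$ for $i\geq5$.
With $A=a_1+\dots+a_9-a_{10}$, we get
$$
k(A-2k)=\sum_{i=1}^{10}a_i(k-a_i)-2ka_{10}\;\geq\;\frac{k\varepsilon}3+6\,a_{10}\,\frac k3-2ka_{10}=\frac{k\varepsilon}3.
$$
Choose the vertex of smaller curvature in each of the first nine pairs, and the last vertex so as to get an even face.
This face has total curvature at most $10k-A$.
By (i), the cross-polytope on its other side belongs to $\mathcal E$.
Its center is $z'=2g-z$, where $g$ is one eighth of the sum of the vertices of the face.
Hence
$$
k(z')\leq\frac{10k-A}4-k=k-\frac{A-2k}4\leq k-\frac\varepsilon{12}.
$$

Iterating Step~10 yields a member of $\mathcal E$ with $k(z)<0$, hence with a vertex of negative curvature.
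This contradicts Step~9.
Theorem~\ref{th:nine} is proved, and so are the remaining cases of Theorem~\ref{th:two}.

\end{document}
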